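\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,dsfont,enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\1}{\mathds 1}
\newcommand{\R}{\mathbb R}
\newcommand{\TF}{{\rm TF}}
\newcommand{\HS}{{\rm HS}}
\newcommand{\HN}{{\rm H}_N}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vl}{V_{\rm l}}
\newcommand{\Vm}{V_{\rm m}}
\newcommand{\Vs}{V_{\rm s}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[The optimal semi-classical rate for a Fermi system]{The optimal semi-classical rate for the ground state of a large Fermi system}
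\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ trapped fermions in three dimensions, in the mean-field scaling with $\hbar=N^{-1/3}$ and with pair potential $\lambda|x|^{-a}$. For every $0<a<3$, each reduced density matrix of the ground state is approximated in trace norm by that of the Thomas-Fermi projection, with relative error $O(\hbar+\hbar^{3-a})$. An excess energy $\ve$ per particle adds the error $\sqrt{\ve|\ln\hbar|}$. We show that none of these three terms can be improved.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Introduction}
We study $N$ spinless fermions in $\R^3$ with Hamiltonian
\[
\HN=\sum_{i=1}^N\big(-\hbar^2\Delta_{x_i}+U(x_i)\big)+\frac1N\sum_{i<j}V(x_i-x_j),\qquad \hbar=N^{-1/3}.
\]
The potential $U$ is confining and $V$ is repulsive. The operator is defined on $\bigwedge^NL^2(\R^3)$ by its closed quadratic form and has compact resolvent. Let $\mathsf E_N$ be its lowest eigenvalue. For a normalized state $\Psi$ we put
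\[
\ve(\Psi)=\frac{\av{\Psi,\HN\Psi}-\mathsf E_N}{N},\qquad
\gamma^{(k)}_\Psi=\frac{N!}{(N-k)!}\tr_{k+1,\dots,N}|\Psi\rangle\langle\Psi| .
\]
We write $\gamma_\Psi=\gamma_\Psi^{(1)}$ and $\varrho_\Psi(x)=N^{-1}\gamma_\Psi(x,x)$. The Wigner function of an operator $B$ is
\[
f_B(x,p)=\int B(x+\tfrac y2,x-\tfrac y2)\,e^{-iy\cdot p/\hbar}\,dy,
\]
and Weyl quantization is the inverse of $B\mapsto f_B$.

States of low energy are described, for large $N$, by the unique probability density $\varrho_\TF$ that minimizes the Thomas-Fermi functional
\[
\tfrac35(6\pi^2)^{2/3}\int\varrho^{5/3}+\int U\varrho+\tfrac12\int\varrho\,(V*\varrho).
\]
For some $\mu\in\R$ it solves
\begin{equation}\label{TF}
\varrho_\TF=\tfrac1{6\pi^2}(W_\TF)_-^{3/2},\qquad W_\TF=U+V*\varrho_\TF-\mu .
\end{equation}
The corresponding state on phase space is $f_\TF=\1(p^2+W_\TF(x)\le0)$.

Convergence of the position densities is a classical result of Lieb and Simon \cite{LS}. Fournais, Lewin and Solovej \cite{FLS} proved weak convergence on phase space for all marginals, and C\'ardenas \cite{C1} obtained convergence in norm. The first rates for trapped systems are due to C\'ardenas \cite{C2}, building on his work with Lafleche on Hartree minimizers \cite{CL}. For $V=\lambda|x|^{-a}$ with $0<a\le1$ and $\ve(\Psi)=O(\hbar^{1/2})$, \cite[Theorem 1]{C2} states a one-particle trace norm bound of order $N\hbar^\delta|\ln\hbar|^{1/4}$, with
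\[
\delta=\tfrac12\min\Big(\frac{6-5a}{16+5a},\frac{4+15a}{2(16+5a)}\Big)\le\frac18 .
\]
In the Coulomb case $\delta=1/42$. That paper leaves open the optimal exponent, the case $a>1$, and the higher marginals. We settle these three questions. On the torus, where there is no trap, much finer information is available; see \cite{HPR,BNPSS,CHN}.

\subsection{The Thomas-Fermi projection}
A trace norm estimate needs a suitable reference operator. The statement in \cite{C2} uses the Weyl quantization of $f_\TF$, but this operator is not trace class. Indeed, the Wigner function of $|u\rangle\langle u'|$ is continuous and bounded by $8\|u\|\|u'\|$. Hence every trace class operator has a continuous Wigner function, whereas $f_\TF$ has a jump. (For this phenomenon see also \cite{RT}.) The trace norm in \cite[Theorem 1]{C2} is therefore infinite as written, and the bound should be read as the comparison with the Hartree minimizer that is the core of that paper.

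We quantize $f_\TF$ by functional calculus instead:
\[
P_\TF=\1\big(-\hbar^2\Delta+W_\TF\le0\big).
\]
For a projection $P$ of finite rank, $P^{(k)}$ denotes the operator with kernel $\det\big(P(x_i,y_j)\big)_{i,j\le k}$. It is the $k$-particle density matrix of the associated Slater determinant.

\medskip\noindent\textit{Organization of this article.}
Section \ref{s:main} contains the results and Section \ref{s:prelim} the preliminaries. We estimate the interaction in Section \ref{s:op} and derive bounds on the excitations in Section \ref{s:num}. The two main theorems are proved in Sections \ref{s:proof} and \ref{s:opt}. The appendix contains the one-body semi-classical analysis.

\section{Main results}\label{s:main}
\subsection{Statements}
We work under the following assumption, which is weaker than the one in \cite{C2}.

\begin{condition}\label{cond}
$U\in C^{1,1}_{\rm loc}(\R^3)$ tends to $+\infty$ at infinity and satisfies $|U(x)|\le Ce^{C|x|}$. Moreover $V(x)=\lambda|x|^{-a}$ with $\lambda\ge0$ and $0<a<3$.
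\end{condition}

Throughout, we write
\[
\eta=\hbar^{\min(1,\,3-a)} .
\]

\begin{theorem}[Optimal convergence of states]\label{thm1}
Assume Condition \ref{cond} and let $k\ge1$. There is $C>0$ such that for all $N\ge k$ and all normalized $\Psi$ of finite energy,
\[
\big\|\gamma_\Psi^{(k)}-P_\TF^{(k)}\big\|_{\tr}\le CN^k\Big(\eta+\sqrt{\ve(\Psi)\,|\ln\hbar|}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions,
\begin{align*}
\|\varrho_\Psi-\varrho_\TF\|_{L^1}&\le C\big(\eta+\sqrt{\ve(\Psi)|\ln\hbar|}\big),\\
\|f_{\gamma_\Psi}-f_\TF\|_{L^2}&\le C\big(\hbar^{1/3}+\eta^{1/2}+\ve(\Psi)^{1/4}\big).
\end{align*}
\end{corollary}

\begin{theorem}[Lower bounds]\label{thm2}
Assume Condition \ref{cond}. The following hold with constants $c,C>0$ independent of $N$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item Let $a\le2$. There is an admissible $U$ such that, for infinitely many $N$, every $\Psi$ satisfies $\|\gamma_\Psi-P_\TF\|_{\tr}\ge cN\hbar$.
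\item Let $a>2$, $\lambda>0$ and $|x\cdot\nabla U|\le C(1+|U|)$. For large $N$, every ground state satisfies
\[
\|\gamma_\Psi-P_\TF\|_{\tr}\ge cN\hbar^{3-a},\qquad\|\varrho_\Psi-\varrho_\TF\|_{L^1}\ge c\hbar^{3-a}.
\]
\item Let $\epsilon=\hbar^\sigma$ with $0<\sigma<2\min(1,3-a)$. For large $N$ there is $\Psi$ with $\ve(\Psi)\le C\epsilon$ and $\|\gamma_\Psi-P_\TF\|_{\tr}\ge cN\sqrt{\epsilon|\ln\hbar|}$.
\end{enumerate}
\end{theorem}

\begin{remark}
For Coulomb ground states the relative error is $O(\hbar)$, without a logarithm. For the approximate ground states considered in \cite{C2} it is $O(\hbar^{1/4}|\ln\hbar|^{1/2})$, which is optimal by Theorem \ref{thm2}(iii).
\end{remark}

\begin{remark}
The range of $a$ is the largest possible, since the Thomas-Fermi interaction energy is infinite for $a\ge3$. The change of exponent at $a=2$ is caused by the exchange energy, which has relative size $\hbar^{3-a}$.
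\end{remark}

\begin{remark}
Theorem \ref{thm2}(i) shows optimality within the class of admissible traps. We do not claim that the rate $\hbar$ is attained for each $U$. We also make no optimality claim for the $L^2$ bound in Corollary \ref{cor}.
\end{remark}

\subsection{Outline of the proof}
We compare $\Psi$ directly with the Fermi sea of the Thomas-Fermi potential, without passing through Hartree theory. The only one-body input is a pointwise Weyl law.

\smallskip\noindent(i) We show that the excitation energy of $\Psi$ above the Fermi sea is $O(N\eta^2+N\ve(\Psi))$. As in \cite{BPS,C2}, we work with particles and holes. Following Fefferman and de la Llave \cite{FdL}, we decompose $V$ into length scales. We use $\widehat V\ge0$ at scales above $\hbar$, and $V\ge0$ at scales below $\hbar$, in the spirit of the correlation estimates of Bach \cite{Bach} and Graf and Solovej \cite{GS}. The terms creating two particle-hole pairs are bounded by the excitation energy, as is done on the torus in \cite{HPR,BNPSS,CHN}. At very short distances we also exploit antisymmetry.

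\smallskip\noindent(ii) We decompose $\gamma_\Psi$ into blocks according to the dyadic distance from the Fermi level. Step (i) bounds each block optimally, but there are $|\ln\hbar|$ of them. For eigenvectors, the identity $\av{\Psi,[\HN,d\Gamma(S)]\Psi}=0$ makes the block estimates summable. It is a many-body counterpart of the commutator arguments in \cite{FM,CL}. General states are then treated by perturbing $\HN$ with a one-body operator.

\subsection{Notations}
Constants $c,C>0$ depend only on $U,\lambda,a,k$. We may assume that $N$ is large. We put
\[
g=\hbar^{3-a}\le\eta,\qquad\text{so that}\qquad\hbar^{-a}=Ng .
\]
For an operator $B$ we write $\rho_B(x)=B(x,x)$ and $B\delta_x=B(\cdot,x)$. Its operator, Hilbert-Schmidt and trace norms are $\|B\|$, $\|B\|_\HS$ and $\|B\|_{\tr}$. For a projection, $P^\perp=1-P$. The Fourier transform is normalized by $v(x)=\int\widehat v(\xi)e^{i\xi\cdot x}d\xi$. If $\widehat v\ge0$ and $F$ is scalar or vector valued, then
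\[
\|F\|_v^2=\iint v(x-y)\av{F_x,F_y}\,dx\,dy .
\]

\section{Preliminaries}\label{s:prelim}
\subsection{Properties of the Thomas-Fermi projection}
Since $V\ge0$, equation \eqref{TF} shows that $\varrho_\TF$ is bounded and compactly supported. Convolution with $V$ raises the local H\"older exponent of such a function by any amount less than $3-a$, and $s\mapsto s_-^{3/2}$ preserves exponents up to $3/2$. By iteration, $\varrho_\TF\in C^{1,1/2}$. Hence $W_\TF$ is locally Lipschitz, and it lies in $C^{1,1}_{\rm loc}$ if $a<5/2$. Put
\[
\eta_0=\hbar\quad\text{if }a<\tfrac52,\qquad\eta_0=\hbar^{2/3}\quad\text{if }a\ge\tfrac52 .
\]
Then $\eta_0\le\eta$, and $\eta_0=o(\eta)$ if $a>2$.

Let $M=1+|\min W_\TF|$ and choose $r_0$ with $W_\TF\ge M+2$ for $|x|\ge r_0$. Take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le r_0+1$. Define
\begin{gather*}
W=\chi W_\TF+(1-\chi)(M+2)\le W_\TF,\qquad h=-\hbar^2\Delta+W\ge1-M,\\
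P=\1(h\le0),\qquad\Pi_E=\1(|h|\le E),\qquad L=\Pi_M=\1(h\le M).
\end{gather*}
The following pointwise Weyl law is proved in Appendix \ref{app}.

\begin{proposition}\label{weyl}
For all $x\in\R^3$ and $t\le M$,
\[
\Big|\1(h\le t)(x,x)-\frac N{6\pi^2}(W(x)-t)_-^{3/2}\Big|\le CN\eta_0 .
\]
\end{proposition}

\begin{lemma}\label{onebody}
Let $\eta_0\le E\le M$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item $\|\rho_{\Pi_E}\|_{L^1\cap L^\infty}\le CNE$ and $\|\rho_P-N\varrho_\TF\|_{L^1\cap L^\infty}\le CN\eta_0$.
\item $\|(W_\TF-W)L\|_{\tr}\le Ce^{-c/\hbar}$ and $\|P-P_\TF\|_{\tr}\le CN\eta_0$.
\item $\|\hbar\nabla L\|\le C$, and $x\mapsto\|\hbar\nabla_xP\delta_x\|^2$ has norm at most $CN$ in $L^1\cap L^\infty$.
\item The projection $P_\star$ onto the first $N$ eigenfunctions of $h$ satisfies $|P_\star-P|\le\Pi_{C\eta_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Cwikel-Lieb-Rozenblum inequality gives $\tr L\le CN$. Each normalized eigenfunction $u$ in the range of $L$ obeys Agmon's estimate $\|e^{(|x|-r_0)_+/\hbar}u\|\le C$. This proves the first bound in (ii) and shows that $\rho_L$ has mass $O(e^{-c/\hbar})$ in $\{|x|>r_0+1\}$. Proposition \ref{weyl} now gives (i), as well as
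\begin{equation}\label{count}
\tr\1(h\le t)=\frac N{6\pi^2}\int(W-t)_-^{3/2}+O(N\eta_0),\qquad t\le M.
\end{equation}
The main term equals $N$ at $t=0$ and has a positive derivative there. This implies (iv).

Let $P_-=\1(h\le-\eta_0)$. An eigenfunction $u$ of $h$ in its range satisfies $\|P_\TF^\perp u\|\le\eta_0^{-1}\|(W_\TF-W)u\|$. Therefore $\|P_--P_\TF P_-P_\TF\|_{\tr}\le Ce^{-c/\hbar}$. The operator $P_\TF-P_\TF P_-P_\TF$ is nonnegative, and $\tr P_\TF\le\tr P$ by the min-max principle. Its trace is thus at most $\tr(P-P_-)+Ce^{-c/\hbar}\le CN\eta_0$, and (ii) follows.

The operator bound and the $L^1$ bound in (iii) follow from $-\hbar^2\Delta\le h+M$. If $u=Pu$ is normalized, (i) gives $\|u\|_\infty+\|hu\|_\infty\le C\sqrt N$. Hence $\|\hbar^2\Delta u\|_\infty\le C\sqrt N$, and $\|\hbar\nabla u\|_\infty\le C\sqrt N$ by interpolation. This is the $L^\infty$ bound.
\end{proof}

\subsection{Second quantization}
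We use the operators $a_x$, $a(f)$ and $d\Gamma(B)$ on the fermionic Fock space, and recall that $\|a(f)\|=\|f\|$. Write
\[
a_x=\alpha_x+\beta_x^*,\qquad\alpha_x=a(P^\perp\delta_x),\qquad\beta_x=a^*(P\delta_x).
\]
We call $a(P^\perp f)$ and $a^*(Pf)$ \emph{annihilators}, and their adjoints \emph{creators}. Any two annihilators anticommute, and $\|\beta_x\|^2=\rho_P(x)\le CN$. Colons denote normal ordering, with creators to the left of annihilators. We have
\[
n_x:=a_x^*a_x-\rho_P(x)=d_x+b_x+b_x^*,\qquad d_x=\alpha_x^*\alpha_x-\beta_x^*\beta_x,\qquad b_x=\beta_x\alpha_x .
\]

Fix a normalized $N$-particle state $\Psi$ of finite energy, and let $\av\cdot$ denote expectation in $\Psi$. Put $\gamma=\gamma_\Psi$ and
\[
Q=\gamma-P,\qquad\nu=P^\perp\gamma P^\perp+P(1-\gamma)P,\qquad\kappa=\eta+\big(N^{-1}\tr|h|\nu\big)^{1/2}.
\]
Then $0\le\nu\le1$ and $\tr hQ=\tr|h|\nu=N(\kappa-\eta)^2$. Moreover
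\begin{equation}\label{number}
\|Q\|_\HS^2\le\tr\nu=\int\big(\|\alpha_x\Psi\|^2+\|\beta_x\Psi\|^2\big)dx\le CN\min(\kappa,1).
\end{equation}
The first inequality uses $\gamma^2\le\gamma$. For the last one, note that $\tr\nu\le N+\tr P$. If $\kappa\le1$, then also $\tr\nu\le\tr\Pi_\kappa+\kappa^{-1}\tr|h|\nu\le CN\kappa$, as in \cite{C2}.

Let $X^v_B$ be the operator with kernel $v(x-y)B(x,y)$, and put
\begin{gather*}
\mathcal M(B)=N^{-1}\big(V*\rho_B-X^V_B\big),\qquad R=\mathcal M(P)-V*\varrho_\TF,\\
\mathcal Q_v=\iint v(x-y)\no{a_x^*a_y^*a_ya_x}\,dx\,dy .
\end{gather*}
By Wick's theorem, the interaction energy of $\Psi$ equals
\begin{equation}\label{int}
\tfrac12\tr\mathcal M(P)P+\tr\mathcal M(P)Q+\tfrac1{2N}\av{\mathcal Q_V}.
\end{equation}
Consequently, with a number $\mathcal E_0$ that does not depend on $\Psi$,
\begin{equation}\label{wick}
\av\HN=\mathcal E_0+\tr|h|\nu+\tr RQ+\tr(W_\TF-W)\gamma+\tfrac1{2N}\av{\mathcal Q_V}.
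\end{equation}
If $\Psi$ is a Slater determinant, then
\begin{equation}\label{slater}
\av{\mathcal Q_V}=\|\rho_Q\|_V^2-\iint V(x-y)|Q(x,y)|^2\,dx\,dy\le\|\rho_Q\|_V^2 .
\end{equation}

\subsection{Dyadic blocks}
Let $E_j=2^{j-J}M$, where $J=O(|\ln\hbar|)$ is chosen so that $\eta\le E_0<2\eta$. For $0\le j\le J$ put $P_j=P\Pi_{E_j}$ and $P_j'=P^\perp\Pi_{E_j}$, and let $P_{-1}=P'_{-1}=0$. A \emph{block of level $j$} is one of the two pairs
\[
(\pi,\pi')=(P_j,\,P_j'-P'_{j-1}),\qquad(\pi,\pi')=(P_j-P_{j-1},\,P'_{j-1}).
\]
For every operator $B$ we have $PBP^\perp=PBL^\perp+\sum_{\rm blocks}\pi B\pi'$.

\begin{lemma}\label{blocks}
We have $\|PQP\|_{\tr}+\|P^\perp QP^\perp\|_{\tr}+\|PQL^\perp\|_{\tr}\le CN\kappa$. For a block of level $j$,
\begin{equation}\label{block}
\|\pi Q\pi'\|_{\tr}\le CN\min(\kappa,E_j).
\end{equation}
If $j\ge1$, then both in operator norm and in trace norm
\begin{equation}\label{syl}
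\|\pi'B\pi\|\le2E_j^{-1}\|\pi'[h,B]\pi\| .
\end{equation}
\end{lemma}

\begin{proof}
The two diagonal terms sum to $\tr\nu$. The operator $\pi Q\pi'$ has norm at most one and rank at most $CNE_j$, which proves \eqref{block} for $j=0$.

Let $j\ge1$. Since $\pi Q\pi'=\pi\gamma\pi'=-\pi(1-\gamma)\pi'$, we have $\|\pi Q\pi'\|_\HS^2\le\min(\tr\pi\nu,\tr\pi'\nu)$. One of the two projections is located in $\{|h|>E_j/2\}$, so this is at most $2N\kappa^2/E_j$. Together with the rank bound, this proves \eqref{block}. The same argument applies to $PQL^\perp$. Finally, \eqref{syl} follows from
\[
\pi'B\pi=\int_0^\infty e^{-sh}\pi'[h,B]\pi e^{sh}\,ds.\qedhere
\]
\end{proof}

\section{Operator estimates for singular potentials}\label{s:op}
For $0\le r<r'\le\infty$ define
\[
V_{[r,r']}(x)=\frac{2\lambda}{\Gamma(a/2)}\int_r^{r'}e^{-|x|^2/s^2}\frac{ds}{s^{a+1}},
\]
so that $V=V_{[0,\infty]}$. Each $v=V_{[r,r']}$ satisfies $v\ge0$, $\widehat v\ge0$ and
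\begin{equation}\label{scales}
\|v\|_{L^1}\le Cr'^{\,3-a},\qquad v(0)=\int\widehat v\le Cr^{-a},\qquad\int|\xi|\,\widehat v\le Cr^{-a-1}.
\end{equation}
Schur's test and the formula $X^v_B=\int\widehat v(\xi)e^{i\xi\cdot x}Be^{-i\xi\cdot x}d\xi$ give
\begin{equation}\label{exch}
\|X_B^v\|\le\min\big(\|v\|_{L^1}\sup|B(x,y)|,\ v(0)\|B\|\big).
\end{equation}

\subsection{The mean-field terms}
\begin{lemma}\label{mean}
Let $\theta=\frac1{10}\min(a,3-a,1)$. Let $(\pi,\pi')$ be a block of level $j\ge1$, put $E=E_j$, and let $S=\pi S\pi'$ with $\|S\|\le1$. Then
\[
\|R\|\le C\eta,\qquad\|\pi'R\pi\|\le C\eta\,(\eta/E)^\theta,\qquad\|\mathcal M(S)\|\le CE\,(\eta/E)^\theta .
\]
Consequently $|\tr RQ|\le CN\eta\kappa$.
\end{lemma}

\begin{proof}
We have $R=V*\varrho-N^{-1}X_P^V$ with $\varrho=N^{-1}\rho_P-\varrho_\TF$, and $\|\varrho\|_{L^1\cap L^\infty}\le C\eta$. Splitting $V$ at the scale $\hbar$ and using \eqref{exch} gives $\|X_P^V\|\le CNg$. Hence $\|R\|\le C\eta$.

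\emph{The direct term and $\mathcal M(S)$.} Put $r=(\hbar/E)^{1/4}$. By \eqref{syl} and Lemma \ref{onebody}(iii), every Lipschitz function $\phi$ satisfies
\[
\|\pi'\phi\pi\|\le Cr^4\|\nabla\phi\|_\infty .
\]
Split $V=V_{[0,r]}+V_{[r,\infty]}$. The first part has $L^1$ norm at most $Cr^{3-a}$, and the gradient of the second is bounded by $Cr^{-a-1}$. Thus $\|\pi'(V*\varrho)\pi\|\le C\eta r^{3-a}$.

Both $\sup|S(x,y)|$ and $\|S\|_{\tr}$ are at most $CNE$. The same splitting, applied to $V*\rho_S(x)=\tr S\,V(x-\cdot)$, gives $\|V*\rho_S\|_\infty\le CNEr^{3-a}$. By \eqref{exch},
\[
\|X_S^V\|\le CNEr^{3-a}+Cr^{-a}\le CNEr^{3-a}.
\]
It remains to note that $r^{3-a}\le(\eta/E)^\theta$.

\emph{The exchange term.} Put $\delta=(\eta/E)^{1/10}$ and $v=V_{[\hbar\delta,\hbar/\delta]}$. By \eqref{exch},
\[
\|X_P^{V-v}\|\le CNg(\delta^{3-a}+\delta^a).
\]
Let $F=\varphi(h/\delta^5)$, where $\varphi$ is smooth, equals $1$ on $(-\infty,-1]$ and vanishes on $[1,\infty)$. Lemma \ref{onebody}(i) gives $\sup|(P-F)(x,y)|\le CN\delta^5$, so $\|X^v_{P-F}\|\le CNg\delta^2$.

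Since $\varphi'\in C_c^\infty$, we have $\|[\hbar\nabla,F]\|\le C\delta^{-5}\|[\hbar\nabla,h]\|\le C\hbar\delta^{-5}$. Also
\[
[h,e^{i\xi\cdot x}Fe^{-i\xi\cdot x}]=2\hbar\,e^{i\xi\cdot x}[-i\hbar\,\xi\cdot\nabla,F]e^{-i\xi\cdot x}.
\]
By \eqref{scales}, $\|[h,X_F^v]\|\le CNg\hbar\delta^{-9}$. Then \eqref{syl} gives $\|\pi'X_F^v\pi\|\le CNg\delta$. This proves the bound on $\pi'R\pi$.

The last claim follows from Lemma \ref{blocks}, because $\sum_j(\eta/E_j)^\theta\le C$.
\end{proof}

\subsection{The quartic terms}
We split $V$ into long, medium and short scales:
\[
\Vl=V_{[\hbar^{1/3},\infty]},\qquad\Vm=V_{[\hbar,\hbar^{1/3}]},\qquad\Vs=V_{[0,\hbar]}.
\]
These satisfy
\begin{equation}\label{lms}
\begin{gathered}
\Vl(0)\le CN\hbar^2,\qquad\Vl(0)+\Vm(0)\le CNg,\qquad\|\Vs\|_{L^1}\le Cg,\\
\|\Vm\|_{L^1}\le C\hbar^{(3-a)/3},\qquad\|\Vm\|_{L^2}\le C\int_\hbar^1s^{1/2-a}ds\le C\sqrt N\,\eta .
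\end{gathered}
\end{equation}
Put $\omega=\hbar^{(3-a)/3}|\ln\hbar|^2$, which tends to zero, and
\[
\mathcal T_v=\iint v(x-y)\av{b_xb_y}\,dx\,dy .
\]
Below, $L^2$ norms of Fock space valued functions are taken in $x$.

\begin{lemma}[Pair terms]\label{pair}
We have
\begin{gather}
\|b\Psi\|_{L^2}\le CN\kappa|\ln\hbar|,\qquad\|\Vm*b\Psi\|_{L^2}+\|\Vm*b^*\Psi\|_{L^2}\le CN\kappa,\label{b}\\
|\mathcal T_{\Vm}|+|\mathcal T_{\Vs}|\le CN^2(\eta\kappa+\omega\kappa^2).\label{T}
\end{gather}
\end{lemma}

\begin{proof}
Put $P_{J+1}=P$ and $P'_{J+1}=P^\perp$. For $j\le J+1$ let
\[
b^j_x=a^*(P_j\delta_x)\,a(P_j'\delta_x),\qquad\Delta^j_x=b^j_x-b_x^{j-1}.
\]
Thus $b^{J+1}=b$, and $\Delta_x^{J+1}=\beta_x\alpha^>_x$ with $\alpha_x^>=a(L^\perp\delta_x)$.

For $j\ge1$, $\Delta_x^j$ is a sum of at most two products of two annihilators. In each product one factor is located in $\{|h|>E_j/2\}$. Applied to $\Psi$, it has squared $L^2$ norm at most $2N\kappa^2/E_j$. The other factor has squared operator norm at most $CNE_j$. For $j=0$ we use \eqref{number} instead. In all cases
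\begin{equation}\label{Delta}
\|\Delta^j\Psi\|_{L^2}\le CN\kappa,\qquad\|b^j\Psi\|_{L^2}\le CN\kappa|\ln\hbar| .
\end{equation}
All these pair operators commute, so by telescoping
\begin{equation}\label{tele}
\mathcal T_v=\sum_{j=0}^{J+1}\iint v(x-y)\big\langle(b_y^j+b_y^{j-1})^*\Psi,\Delta_x^j\Psi\big\rangle\,dx\,dy .
\end{equation}

\emph{Medium scales.} We have $(\Vm*b^j)_x=d\Gamma(B_x)$ with $B_x=P_j\Vm(x-\cdot)P_j'$. Moreover
\[
[d\Gamma(B_x),d\Gamma(B_x)^*]=d\Gamma(B_xB_x^*-B_x^*B_x)\le\|B_x\|_\HS^2,
\]
and $\int\|B_x\|_\HS^2dx\le\|\Vm\|_{L^2}^2\tr P_j$. With \eqref{lms} and \eqref{Delta} we obtain
\[
\|\Vm*(b^j)^*\Psi\|_{L^2}\le CN\eta E_j^{1/2}+\|\Vm*b^j\Psi\|_{L^2}\le CN\eta E_j^{1/2}+\frac{CN\kappa\,\omega}{|\ln\hbar|}.
\]
This proves \eqref{b}. Inserted in \eqref{tele}, it also proves the bound on $\mathcal T_{\Vm}$.

\emph{Short scales, bounded energies.} For $j\le J$ we have $\|b_y^j\|\le\rho_{\Pi_{E_j}}(y)$, and the latter has $L^2$ norm at most $CNE_j$. Take $v=\Vs$ in \eqref{tele} and write $b^{J+1}+b^J=2b^J+\Delta^{J+1}$ in the last summand. Young's inequality gives
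\[
|\mathcal T_{\Vs}|\le CN^2g\kappa+|\mathcal T^>|,\qquad\mathcal T^>=\iint\Vs(x-y)\av{\beta_x\alpha_x^>\beta_y\alpha_y^>}\,dx\,dy .
\]

\emph{Short scales, high energies.} Let $G(x)=e^{-2|x-z|^2/r^2}$. Since $e^{-|x-y|^2/r^2}=cr^{-3}\int G(x)G(y)\,dz$,
\begin{equation}\label{Thigh}
\mathcal T^>=C\lambda\int_0^\hbar\frac{dr}{r^{a+4}}\int\av{d\Gamma(PGL^\perp)^2}\,dz .
\end{equation}
Let $(H_n)_{n\in\mathbb N_0^3}$ be the Hermite polynomials that form an orthonormal basis of $L^2(G\,dx)$. For a vector valued function $F$ with coefficients $F_n=\int GH_nF$, we have
\begin{equation}\label{herm}
\sum_n\|F_n\|^2=\int G\|F\|^2,\qquad\sum_n|n|\,\|F_n\|^2=\frac{r^2}4\int G\|\nabla F\|^2 .
\end{equation}
Put $\alpha_n=a(L^\perp GH_n)$ and $\beta_n=a^*(PGH_n)$. Then $\|\alpha_n\|\le1$ and $d\Gamma(PGL^\perp)=\sum_n\beta_n\alpha_n$. The diagonal terms of the square vanish, because $\alpha_n^2=0$. In every other term we let the $\alpha$ of higher degree act on $\Psi$. This yields
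\[
|\av{d\Gamma(PGL^\perp)^2}|\le2\sum_{n\ne0}\|\beta_n\|\,\|\alpha_n\Psi\|\sum_{|m|\le|n|}\|\beta_m\| .
\]
Apply \eqref{herm} to $F=P\delta_x$. By Lemma \ref{onebody}(i) and (iii), $\sum_m(1+|m|)\|\beta_m\|^2\le CNr^3$ for $r\le\hbar$. As $\sum_{|m|\le|n|}(1+|m|)^{-1}\le C|n|^2$, the inner sum above is at most $C|n|(r/\hbar)^{3/2}$. The Cauchy-Schwarz inequality and \eqref{herm} now give
\[
|\av{d\Gamma(PGL^\perp)^2}|\le C\Big(\frac r\hbar\Big)^{7/2}\Big(\int G\|\hbar\nabla_xP\delta_x\|^2\Big)^{1/2}\Big(\int G\|\hbar\nabla_x\alpha_x^>\Psi\|^2\Big)^{1/2}.
\]
We have $\int\|\hbar\nabla_xP\delta_x\|^2dx\le CN$. Also
\[
\int\|\hbar\nabla_x\alpha^>_x\Psi\|^2dx\le\tr(h+M)L^\perp\gamma L^\perp\le2N\kappa^2 .
\]
The $z$ integral in \eqref{Thigh} is therefore at most $Cr^3(r/\hbar)^{7/2}N\kappa$. Since $a<7/2$, the $r$ integral converges and $|\mathcal T^>|\le C\hbar^{-a}N\kappa=CN^2g\kappa$.
\end{proof}

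We now bound the quartic term from below. We retain the nonnegative quantity
\[
\mathcal D=\|n\Psi\|_{\Vl}^2+\|d\Psi\|_{\Vm}^2+\iint\Vs(x-y)\|\alpha_x\alpha_y\Psi\|^2\,dx\,dy,
\]
which will be needed in Section \ref{s:num}.

\begin{proposition}\label{quartic}
$\av{\mathcal Q_V}\ge\frac12\mathcal D-CN^2(\eta\kappa+\omega\kappa^2)$.
\end{proposition}

\begin{proof}
\emph{Long scales.} For $v=\Vl$, Wick's theorem gives
\[
\av{\mathcal Q_v}=\|n\Psi\|_v^2-v(0)N+\tr X_P^v(2\gamma-P).
\]
By \eqref{exch} and \eqref{lms}, the last two terms are $O(v(0)N)=O(N^2\eta^2)$.

\emph{Medium scales.} For $v=\Vm$ we expand $\no{n_xn_y}$ and find
\[
\av{\mathcal Q_v}=\iint v(x-y)\av{\no{d_xd_y}}+4\operatorname{Re}\av{d\Psi,b\Psi}_v+2\|b\Psi\|_v^2+2\operatorname{Re}\mathcal T_v .
\]
The first term differs from $\|d\Psi\|_v^2$ by the contraction
\[
\iint v(x-y)\big\langle P^\perp(x,y)\alpha_x^*\alpha_y+P(x,y)\beta_x^*\beta_y\big\rangle .
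\]
By \eqref{exch} this is at most $2v(0)\tr\nu\le CN^2g\kappa$ in absolute value. Next,
\[
4|\av{d\Psi,b\Psi}_v|\le\tfrac12\|d\Psi\|_v^2+8\|b\Psi\|_v^2,\qquad\|b\Psi\|_v^2\le\|v\|_{L^1}\|b\Psi\|_{L^2}^2\le CN^2\omega\kappa^2 .
\]
Lemma \ref{pair} controls $\mathcal T_v$.

\emph{Short scales.} Expand $\no{a_x^*a_y^*a_ya_x}$ into sixteen monomials. Let $i$ be the number of factors $\alpha^*$ in a monomial, and $i'$ the number of factors $\alpha$.
\begin{itemize}[leftmargin=*]
\item The case $(i,i')=(2,2)$ gives $\|\alpha_x\alpha_y\Psi\|^2$.
\item The cases $(0,2)$ and $(2,0)$ give $2\operatorname{Re}\mathcal T_{\Vs}$ after integration.
\item The cases $(2,1)$ and $(1,2)$ are bounded by $C\sqrt N\|\alpha_x\alpha_y\Psi\|(\|\alpha_x\Psi\|+\|\alpha_y\Psi\|)$.
\item If $i,i'\le1$, the monomial contains a creator and an annihilator. It can be arranged so that its two middle factors are of type $\beta$ or $\beta^*$. It is then bounded by $CN\sum_{z\in\{x,y\}}(\|\alpha_z\Psi\|^2+\|\beta_z\Psi\|^2)$.
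\end{itemize}
Hence
\[
\av{\mathcal Q_{\Vs}}\ge\frac12\iint\Vs(x-y)\|\alpha_x\alpha_y\Psi\|^2-CN\|\Vs\|_{L^1}\tr\nu-2|\mathcal T_{\Vs}| .
\]
We conclude with \eqref{number}, \eqref{lms} and \eqref{T}.
\end{proof}

\section{Number and trace estimates}\label{s:num}
In this section we write $\zeta=\eta+\sqrt{\ve(\Psi)}$.

\begin{theorem}\label{thm3}
Under Condition \ref{cond}, $|\mathsf E_N-\mathcal E_0|\le CN\eta^2$. Moreover, every normalized $\Psi$ of finite energy satisfies
\[
\kappa\le C\zeta,\qquad\tr\nu\le CN\zeta,\qquad\mathcal D\le CN^2\zeta^2,\qquad\tr(W_\TF-W)\gamma\le CN\zeta^2 .
\]
\end{theorem}

\begin{proof}
Insert Lemma \ref{mean} and Proposition \ref{quartic} in \eqref{wick}. Since $\omega\to0$, for large $N$
\[
\av\HN\ge\mathcal E_0+\tfrac12N\kappa^2+\tfrac1{4N}\mathcal D+\tr(W_\TF-W)\gamma-CN\eta^2 .
\]
For the Slater determinant with $\gamma=P_\star$, Lemma \ref{onebody} gives $\kappa\le C\eta$ and $\|\rho_Q\|_{L^1\cap L^\infty}\le CN\eta$. Then \eqref{wick}, \eqref{slater} and Lemmas \ref{onebody}(ii) and \ref{mean} give $\mathsf E_N\le\mathcal E_0+CN\eta^2$. These two inequalities and \eqref{number} imply all the claims.
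\end{proof}

Together with Lemma \ref{blocks}, this already gives $\|Q\|_{\tr}\le CN\zeta|\ln\hbar|$. We now remove the logarithm for eigenvectors.

Let $(\pi,\pi')$ be a block of level $j\ge1$, put $E=E_j$, and let $S=\pi S\pi'$ with $\|S\|\le1$. The operators
\[
\sigma_x=[a_x,d\Gamma(S)]=a(S^*\delta_x),\qquad\tau_x=[d\Gamma(S),a_x^*]=a^*(S\delta_x)
\]
are annihilators. Their norms are at most $w(x)=\rho_{\Pi_E}(x)^{1/2}$, and $\|w\|_{L^2\cap L^\infty}\le C\sqrt{NE}$. Define
\[
\mathcal C_v=\iint v(x-y)\no{\big(a_x^*a_y^*a_y\sigma_x-\tau_xa_y^*a_ya_x\big)}\,dx\,dy .
\]

\begin{lemma}\label{comm}
$|\av{\mathcal C_V}|\le CN^2\zeta^{3/2}E^{1/2}$.
\end{lemma}

\begin{proof}
\emph{Long and medium scales.} Let $v=\Vl+\Vm$ and $\Phi_x=(v*n)_x$, which is self-adjoint. Then
\[
\mathcal C_v=\int\big(\alpha_x^*\Phi_x\sigma_x+\beta_x^*\Phi_x\tau_x+\Phi_x\beta_x\sigma_x-\Phi_x\tau_x\alpha_x\big)\,dx .
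\]
The commutators of $\Phi_x$ with $\sigma_x$ and $\tau_x$ have norm at most $v(0)w(x)\le CNg\,w(x)$. Therefore
\begin{equation}\label{Cv}
|\av{\mathcal C_v}|\le C(\tr\nu)^{1/2}\Big(\int w(x)^2\big(\|\Phi_x\Psi\|^2+N^2g^2\big)dx\Big)^{1/2}.
\end{equation}
We claim that $x\mapsto\Phi_x\Psi$ has norm at most $CN\zeta$ in $L^2+L^\infty$. Since $0\le\widehat\Vl\le C|\xi|^{a-3}$, the frequencies $|\xi|\le1$ of $\Vl*n\Psi$ are bounded in $L^\infty$ by $C\|n\Psi\|_{\Vl}$. The other frequencies are bounded in $L^2$ by the same quantity. Likewise $\|\Vm*d\Psi\|_{L^2}\le C\|d\Psi\|_{\Vm}$. The claim follows from Theorem \ref{thm3} and \eqref{b}. Thus \eqref{Cv} is at most $C\sqrt{N\zeta}\sqrt{NE}\,N\zeta$.

\emph{Short scales.} Each monomial in $\mathcal C_{\Vs}$ consists of $\sigma_x$ or $\tau_x$ and three factors of type $\alpha,\alpha^*,\beta,\beta^*$.

If it contains $\alpha_y\alpha_x$ or $\alpha_x^*\alpha_y^*$, its expectation is at most $C\|\alpha_x\alpha_y\Psi\|\,w(x)(\sqrt N+\|\alpha_y\Psi\|)$. Since $\tr\nu\le CN$, the integral of this against $\Vs$ is at most $C\mathcal D^{1/2}(gN^2E)^{1/2}\le CN^2\zeta\sqrt{gE}$.

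Otherwise it contains at most one $\alpha$ and at most one $\alpha^*$. We let these act on $\Psi$, on the right and on the left respectively. If there are none, we let one of the three factors of type $\beta,\beta^*$ act on $\Psi$. The remaining factors are bounded in norm. The expectation is then at most
\[
C\sqrt N\,w(x)\sum_{z,z'\in\{x,y\}}\big(\|\alpha_z\Psi\|+\|\beta_z\Psi\|\big)\big(\sqrt N+\|\alpha_{z'}\Psi\|\big).
\]
Its integral against $\Vs$ is at most $CN^2g\sqrt{\zeta E}$. Since $g\le\zeta$, the lemma follows.
\end{proof}

\begin{proposition}\label{eigen}
Let $A=A^*$ with $\|A\|\le1$, and let $t\ge0$. If $\Psi$ is a normalized eigenvector of $\HN-t\,d\Gamma(A)$, then
\[
\|Q\|_{\tr}\le CN\big(\zeta+t|\ln\hbar|\big).
\]
\end{proposition}

\begin{proof}
Let $S$ be as above, with $E\ge\zeta$. It is built from finitely many eigenfunctions of $h$. These are bounded, lie in $H^2$ and satisfy Agmon's estimate. Hence $d\Gamma(S)$ and its adjoint preserve the form domain of $\HN$, and in the form sense
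\[
\av{[\HN,d\Gamma(S)]}=t\tr[A,S]\gamma .
\]
The commutator of the interaction with $d\Gamma(S)$ is a two-body operator whose normal ordered part is $N^{-1}\mathcal C_V$. Its expectation in a Slater determinant with density matrix $\gamma'$ is $\tr\mathcal M(\gamma')[S,\gamma']$. By Wick's theorem, its contractions give the value of this functional at $P$ plus its derivative at $P$ in the direction $Q$. Since $[S,P]=-S$, they sum to $\tr[\mathcal M(P),S]\gamma-\tr\mathcal M(S)Q$. We arrive at
\begin{align*}
\tr S[\gamma,h]={}&t\tr[A,S]\gamma-\tr[W_\TF-W,S]\gamma+\tr RS\\
&-\tr[R,S]Q+\tr\mathcal M(S)Q-N^{-1}\av{\mathcal C_V}.
\end{align*}
Recall that $\|S\|_{\tr}+\|S\|_\HS^2\le CNE$. By Lemmas \ref{onebody}, \ref{mean} and \ref{comm} and by \eqref{number}, the six terms are bounded by constants times
\[
tNE,\quad e^{-c/\hbar},\quad NE\eta\Big(\frac\eta E\Big)^\theta,\quad N\eta\sqrt{E\zeta},\quad E\Big(\frac\eta E\Big)^\theta\|Q\|_{\tr},\quad N\zeta^{3/2}E^{1/2}.
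\]
The supremum of $|\tr S[\gamma,h]|$ over $S$ is $\|\pi'[h,\gamma]\pi\|_{\tr}$. By \eqref{syl},
\[
\|\pi Q\pi'\|_{\tr}\le CNt+C(\zeta/E)^\theta\big(N\zeta+\|Q\|_{\tr}\big).
\]
Let $\Lambda\ge2$. We use this bound for the blocks with $E_j>\Lambda\zeta$, and the bound $CNE_j$ from \eqref{block} for the others. With Lemma \ref{blocks} and Theorem \ref{thm3},
\[
\|Q\|_{\tr}\le C\Lambda N\zeta+CNt|\ln\hbar|+C\Lambda^{-\theta}\|Q\|_{\tr}.
\]
For a large fixed $\Lambda$, the last term is absorbed on the left.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{s:proof}
\begin{proof}[Proof of Theorem \ref{thm1}]
By Lemma \ref{onebody}(ii), $\|P^{(k)}-P_\TF^{(k)}\|_{\tr}\le CN^k\eta$. We may therefore replace $P_\TF$ by $P$.

\emph{The case $k=1$.} Let $A$ be the sign of $Q$, so that $\tr AQ=\|Q\|_{\tr}$. For $t\ge0$ let $\Psi_t$ be a ground state of $\HN-t\,d\Gamma(A)$, and put $q_t=N^{-1}\|\gamma_{\Psi_t}-P\|_{\tr}$. Proposition \ref{eigen} gives $q_0\le C\eta$. Using $\Psi_0$ as a trial state for the perturbed Hamiltonian, we get $\ve(\Psi_t)\le t(q_t+q_0)$. Proposition \ref{eigen} then yields
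\[
q_t\le C\big(\eta+\sqrt{t(q_t+\eta)}+t|\ln\hbar|\big),\qquad\text{hence}\qquad q_t\le C(\eta+t|\ln\hbar|).
\]
Using $\Psi$ as a trial state instead, we get $N\ve(\Psi)-t\|Q\|_{\tr}\ge-tNq_t$. Thus, for every $t>0$,
\[
N^{-1}\|Q\|_{\tr}\le\frac{\ve(\Psi)}t+C(\eta+t|\ln\hbar|).
\]
Optimizing in $t$ proves the case $k=1$.

\emph{The case $k\ge2$.} By Theorem \ref{thm3} it suffices to prove
\begin{equation}\label{higher}
\|\gamma_\Psi^{(k)}-P^{(k)}\|_{\tr}\le CN^{k-1}\big(\|Q\|_{\tr}+N\kappa\big),
\end{equation}
and we may assume $\kappa\le1$. The number and the energy of the excitations are
\[
\mathcal N=d\Gamma(P^\perp)+\tr P-d\Gamma(P),\qquad\mathcal K=d\Gamma(h)-\tr hP .
\]
These operators commute. On $N$-particle states they satisfy $\mathcal N\le CN$, and $\mathcal N\le\tr\Pi_E+\mathcal K/E$ for $\eta\le E\le M$. Optimizing in $E$ on the joint spectrum gives $\mathcal N\le C(N\eta+\sqrt{N\mathcal K})$. Hence
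\begin{equation}\label{moments}
\av{\mathcal N}\le CN\kappa,\qquad\av{\mathcal N^j}\le CN^j\kappa^2\quad(j\ge2).
\end{equation}

We use the following elementary fact: a matrix $(\av{\xi_I,\xi'_{I'}})_{I,I'}$ of inner products has trace norm at most $(\sum\|\xi_I\|^2)^{1/2}(\sum\|\xi'_{I'}\|^2)^{1/2}$.

Insert $1=P+P^\perp$ in each of the $2k$ variables of $\gamma_\Psi^{(k)}$. A term with $i$ factors $P^\perp$ on the left and $i'$ on the right has trace norm at most
\[
\big(N^{k-i}\av{\mathcal N^i}\big)^{1/2}\big(N^{k-i'}\av{\mathcal N^{i'}}\big)^{1/2}.
\]
If $i+i'\ge2$, this is $O(N^k\kappa)$ by \eqref{moments}. If $i+i'=1$, split $P^\perp=L^\perp+(L-P)$. The part with $L^\perp$ is $O(N^k\kappa)$, because $\tr L^\perp\gamma\le N\kappa^2$.

There remain the terms with $P$ in all variables, except for at most one $L-P$. In their matrix elements $\av{a^*\cdots a^*a\cdots a}$, anticommute every $a$ to the left of every $a^*$. Each contraction produces a factor $P$, and the variable with $L-P$ is never contracted. The fully contracted terms sum to $P^{(k)}$. Up to signs and permutations of the variables, the other terms are $P^{\otimes(k-j)}\otimes\Gamma_j$ with $1\le j\le k$. Here $\Gamma_j$ is the matrix of inner products of two families of vectors $a^*(u_1)\cdots a^*(u_j)\Psi$, where each $u_l$ runs over an orthonormal basis of the range of $P$ or of $L-P$.

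For a family involving only $P$, the squared norms sum to at most $\av{\mathcal N^j}$. For a family involving $L-P$, they sum to at most $(\tr L)^j$. Without $L-P$ we therefore get $\|\Gamma_j\|_{\tr}\le\av{\mathcal N^j}\le CN^j\kappa$. With $L-P$ and $j\ge2$ we get $\|\Gamma_j\|_{\tr}\le CN^{j/2}\av{\mathcal N^j}^{1/2}\le CN^j\kappa$. With $L-P$ and $j=1$, $\Gamma_1$ is, up to a sign, $(L-P)QP$ or its adjoint. This proves \eqref{higher}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first bound follows from $\|\rho_Q\|_{L^1}\le\|Q\|_{\tr}$ and Lemma \ref{onebody}(i). For the second, $\|f_Q\|_{L^2}^2=(2\pi\hbar)^3\|Q\|_\HS^2\le C\zeta$ by \eqref{number} and Theorem \ref{thm3}. Lemma \ref{wigner} below bounds $f_P-f_\TF$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:opt}
\begin{proof}[Proof of {\rm(i)}]
Let $\varrho_0=\frac1{6\pi^2}(\mu_0-|x|^2)_+^{3/2}$, with $\mu_0$ chosen so that $\int\varrho_0=1$, and put $U=|x|^2-V*\varrho_0$. As $a\le2$, this potential is admissible. The density $\varrho_0$ solves \eqref{TF}, so it is the minimizer by convexity, and $W_\TF=|x|^2-\mu_0$. Hence $\tr P_\TF$ is always of the form $\binom n3$. If $N$ is an integer closest to the midpoint of two consecutive such numbers, then
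\[
\|\gamma_\Psi-P_\TF\|_{\tr}\ge|N-\tr P_\TF|\ge cN^{2/3}=cN\hbar .\qedhere
\]
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Here $\eta=g$. Let $\mathcal I$ be the interaction energy of the ground state $\Psi$. The assumption on $U$ allows us to differentiate the energy under dilations. This gives the virial identity
\begin{equation}\label{virial}
2\tr(-\hbar^2\Delta)\gamma-\int(x\cdot\nabla U)\rho_\gamma+a\,\mathcal I=0 .
\end{equation}
By Theorem \ref{thm3} and Lemma \ref{mean}, the quantities $\tr hQ$, $\tr RQ$ and $\tr(W_\TF-W)\gamma$ are $O(N\eta^2)$. By \eqref{wick}, so is $N^{-1}\av{\mathcal Q_V}$. Choose a ball $\Omega$ containing the support of $\varrho_\TF$, outside which $|x\cdot\nabla U|\le C(W_\TF-W)$. Using \eqref{int}, we find that up to errors $O(N\eta^2+\|\rho_Q\|_{L^1})$ the three terms in \eqref{virial} are
\[
2\tr(-\hbar^2\Delta)P,\qquad-\int_\Omega(x\cdot\nabla U)\rho_P,\qquad\frac a{2N}\|\rho_P\|_V^2-\frac a{2N}\tr X_P^VP .
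\]
We have $\tr(-\hbar^2\Delta)P=-\int_{-M}^0\tr\1(h\le t)\,dt-\int W\rho_P$. By \eqref{count} and Lemma \ref{onebody}(i), the terms other than the exchange term sum to
\[
N\Big(\tfrac65(6\pi^2)^{2/3}\int\varrho_\TF^{5/3}-\int(x\cdot\nabla U)\varrho_\TF+\tfrac a2\|\varrho_\TF\|_V^2\Big)+O(N\eta_0).
\]
The bracket vanishes, since $\varrho_\TF$ minimizes the Thomas-Fermi functional among its dilations. Thus
\[
N^{-1}\tr X_P^VP\le C\|\rho_Q\|_{L^1}+CN(\eta_0+\eta^2).
\]
On some fixed ball $P(x,x)\ge cN$, and $|\nabla_yP(x,y)|\le CN/\hbar$ by Lemma \ref{onebody}. Hence $P(x,y)\ge cN$ for $x$ in this ball and $|x-y|\le c\hbar$. It follows that $\tr X_P^VP\ge cN^2g$. Since $\eta_0+\eta^2=o(g)$, we obtain $\|\rho_Q\|_{L^1}\ge cNg$. Both claims now follow from Lemma \ref{onebody}(i) and (ii).
\end{proof}

\begin{proof}[Proof of {\rm(iii)}]
Note that $\eta=o(\sqrt\epsilon)$. Let $E$ run over the dyadic numbers in $[\sqrt\epsilon,c_0]$, with $c_0$ small. Their number is comparable to $|\ln\hbar|$. By \eqref{count}, for each $E$ we can form $\lceil cNE\rceil$ disjoint pairs $(u,u')$ of real orthonormal eigenfunctions of $h$, with eigenvalues in $(-2E,-E]$ and $(E,2E]$ respectively. In the Slater determinant associated with $P_\star$, replace each $u$ by
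\[
\cos\vartheta_E\,u\pm\sin\vartheta_E\,u',\qquad\vartheta_E=\frac1E\sqrt{\frac\epsilon{|\ln\hbar|}}.
\]
The resulting state satisfies
\[
\|\gamma-P_\star\|_{\tr}\ge c\sum_ENE\vartheta_E\ge cN\sqrt{\epsilon|\ln\hbar|},\qquad\kappa^2\le C\eta^2+C\sum_EE^2\vartheta_E^2\le C\epsilon .
\]
Since $\|P_\star-P_\TF\|_{\tr}\le CN\eta_0$, it remains to bound $\ve(\Psi)$. By \eqref{wick}, \eqref{slater}, Lemma \ref{mean} and Theorem \ref{thm3}, it suffices to choose the signs so that $\|\rho_Q\|_V^2\le CN^2\epsilon$.

We have $\sum_EE\vartheta_E^2\le C\sqrt\epsilon$. By Lemma \ref{onebody}(i), the part of $\rho_Q$ that does not depend on the signs has norm at most $CN\sqrt\epsilon$ in $L^1\cap L^\infty$. The other part is $\sum\pm\sin(2\vartheta_E)\,uu'$. Since $u^2\le CN$, we have $\|uu'\|_V^2\le\|V*u^2\|_\infty\le CNg$. Averaged over the signs, the squared $V$-norm of this part is therefore at most
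\[
CNg\sum_ENE\vartheta_E^2\le CN^2g\sqrt\epsilon\le CN^2\epsilon .\qedhere
\]
\end{proof}

\appendix
\section{The one-body problem}\label{app}
Local Weyl laws for smooth potentials are well known, see for instance \cite{DL}. Sharp asymptotics for traces with non-smooth potentials were obtained by mollification in \cite{BI,Mik}. To get the uniform pointwise statement that we need, we combine mollification with Pleijel's contour formula \cite{Pl} and with the following theorem of Fujiwara \cite{F1,F2}; see also the introduction of \cite{Tak}.

\begin{proposition}[Fujiwara]\label{fuji}
Let $v\in C^\infty(\R^3)$ be real, with $\|\partial^\alpha v\|_\infty\le C_\alpha$ for all $|\alpha|\ge2$. There are $t_0,C>0$, depending only on the $C_\alpha$, such that the following holds for $0<t\le t_0$. Any two points $X,Y$ are joined in time $t$ by a unique classical path of the Lagrangian $\frac14|\dot q|^2-v(q)$. If $\mathsf A(t,X,Y)$ denotes its action, then
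\[
e^{-it(-\Delta+v)}(X,Y)=(4\pi it)^{-3/2}e^{i\mathsf A(t,X,Y)}\,\mathsf b(t,X,Y),
\]
where $\mathsf b$ is continuous and $|\mathsf b-1|\le Ct$.
\end{proposition}

On the path from $X$ to itself, $|\ddot q|\le2\|\nabla v\|_\infty$ and $\dot q$ has mean zero. Therefore
\begin{equation}\label{action}
|\mathsf A(t,X,X)+tv(X)|\le3t^3\|\nabla v\|_\infty^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{weyl}]
Fix $x$. We may assume $|t|\le M$. Let $h_0=-\hbar^2\Delta+W(x)$ be the operator with the potential frozen at $x$. Then $\1(h_0\le t)(x,x)=\frac N{6\pi^2}(W(x)-t)_-^{3/2}$, and
\begin{equation}\label{green}
(h_0-z)^{-1}\delta_x=\frac{e^{i\mathsf k|\cdot-x|/\hbar}}{4\pi\hbar^2|\cdot-x|},\qquad\mathsf k^2=z-W(x),\quad\operatorname{Im}\mathsf k>0 .
\end{equation}
Since $W$ is bounded, $(h-z)^{-1}\delta_x\in L^2$ as well. The difference of the two resolvents has a continuous kernel, with diagonal value
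\begin{equation}\label{D}
D(z)=-\big\langle(h-\bar z)^{-1}\delta_x,\,(W-W(x))(h_0-z)^{-1}\delta_x\big\rangle .
\end{equation}
For $z=t+iy$ with $0<y\le1$, put $m(y)=y\|(h-z)^{-1}\delta_x\|^2$, and define $m_0(y)$ in the same way with $h_0$. Then $m-m_0=\operatorname{Im}D$, and $m_0\le CN$ by \eqref{green}.

\emph{Step 1: the resolvent near the real axis.} Let $\eta_0\le y\le1$ and put
\[
\tau=\max(y,\eta_0/y)^{1/4}\le1,\qquad T=\tau\hbar/\eta_0,\qquad\ell=\sqrt{\hbar T}.
\]
Let $W_\ell$ be the convolution of $W$ with an even mollifier at scale $\ell$, and let $h_\ell=-\hbar^2\Delta+W_\ell$. If $a<5/2$, then $W\in C^{1,1}$ and $\ell^2=\eta_0\tau$. Otherwise $W$ is Lipschitz and $\ell=\eta_0\tau^{1/2}$. In both cases
\[
\|W-W_\ell\|_\infty+\ell^{|\alpha|}\|\partial^\alpha W_\ell\|_\infty\le C_\alpha\eta_0\tau^{1/2},\qquad|\alpha|\ge2 .
\]
In particular $\|(h_\ell-z)^{-1}\delta_x\|^2\le Cm/y$. Replacing $h$ by $h_\ell$ thus changes $D(z)$ by at most $C\eta_0\tau^{1/2}m/y$.

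In the variable $X=x/\ell$, the operator $(T/\hbar)h_\ell$ becomes $-\Delta+v$ with $v(X)=(T/\hbar)W_\ell(\ell X)$. The derivatives of $v$ of each order at least two are uniformly bounded, and $\|\nabla v\|_\infty^2\le CT^3/\hbar$. Proposition \ref{fuji} and \eqref{action} give, for $0<s\le t_0T$,
\begin{equation}\label{prop}
\big|(e^{-ish_\ell/\hbar}-e^{-ish_0/\hbar})(x,x)\big|\le\frac C{(\hbar s)^{3/2}}\Big(\min\Big(1,\frac{s^3}\hbar\Big)+\frac sT\Big).
\end{equation}
Here we also used $s|W_\ell(x)-W(x)|/\hbar\le Cs/T$. For fixed $\hbar$, the kernel of this difference is $O(s^{-1/2})$ off the diagonal as well. It can therefore be integrated in $s$ before restricting to the diagonal.

Let $\varphi$ be smooth, equal to $1$ on $[0,t_0/2]$ and to $0$ on $[t_0,\infty)$. For real $e$ write
\[
\frac1{e-z}=\frac i\hbar\int_0^\infty\varphi(s/T)\,e^{-is(e-z)/\hbar}ds+\mathsf r(e).
\]
Two integrations by parts give $|\mathsf r(e)|\le C\hbar T^{-1}|e-z|^{-2}e^{-cyT/\hbar}$. Since $yT/\hbar\ge(y/\eta_0)^{3/4}\ge1$,
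\[
|\mathsf r(h_\ell)(x,x)|+|\mathsf r(h_0)(x,x)|\le Ce^{-c(y/\eta_0)^{3/4}}(m+m_0).
\]
The term $s/T$ in \eqref{prop} contributes at most $C\hbar^{-2}T^{-1}y^{-1/2}\le CN\eta_0y^{-3/4}$. The other term contributes at most a constant times
\[
I(y)=\frac1\hbar\int_0^\infty e^{-sy/\hbar}(\hbar s)^{-3/2}\min(1,s^3/\hbar)\,ds .
\]
By Fubini's theorem $\int_0^\infty I(y)\,dy=CN\hbar$. As $I$ is decreasing, $I(y)\le CN\hbar/y$. Altogether,
\[
|D(t+iy)|\le C\Big(\frac{\eta_0\tau^{1/2}}y+e^{-c(y/\eta_0)^{3/4}}\Big)(m+m_0)+CN\eta_0y^{-3/4}+CI(y).
\]
Let $y_0=C_1\eta_0$ with $C_1$ large. For $y\ge y_0$, the coefficient of $m+m_0$ is at most $\frac12$. Since $m\le m_0+|D|$, and since $\int_{\eta_0}^1\tau^{1/2}\,dy/y\le C$, we conclude that
\begin{equation}\label{res}
m(y)+|D(t+iy)|\le CN\quad(y_0\le y\le1),\qquad\int_{y_0}^1|D(t+iy)|\,dy\le CN\eta_0 .
\end{equation}

\emph{Step 2: Pleijel's formula.} Let $\Sigma$ be the positively oriented boundary of the rectangle $[-M-1,t]+i[-1,1]$, with the segment from $t-iy_0$ to $t+iy_0$ removed. Define
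\[
q(e)=\frac1{2\pi i}\int_\Sigma\frac{dz}{z-e}+\frac{y_0}\pi\operatorname{Re}\frac1{t+iy_0-e}.
\]
For $e\ge-M$ and $e\ne t$, Cauchy's formula gives
\[
\1(e\le t)-q(e)=\frac1\pi\Big(\arctan\frac{y_0}{t-e}-\frac{y_0(t-e)}{(t-e)^2+y_0^2}\Big).
\]
Since also $q(t)=\frac12$, we have for all $e\ge-M$
\begin{equation}\label{pleijel}
|\1(e\le t)-q(e)|\le\frac{Cy_0^2}{(e-t)^2+y_0^2}.
\end{equation}
It follows that
\[
\big|(\1(h\le t)-\1(h_0\le t))(x,x)\big|\le\int_\Sigma|D|\,|dz|+Cy_0\big(|D(t+iy_0)|+m(y_0)+m_0(y_0)\big).
\]
On the top, bottom and left sides of $\Sigma$, the distance to both spectra is at least one. There \eqref{green}, \eqref{D} and the Lipschitz bound on $W$ give $|D|\le CN\hbar$. The remaining terms are controlled by \eqref{res} and $D(\bar z)=\overline{D(z)}$.
\end{proof}

\begin{lemma}\label{wigner}
$\|f_P-f_\TF\|_{L^2}\le C(\hbar^{1/3}+\eta^{1/2})$.
\end{lemma}

\begin{proof}
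Let first $a<5/2$, and let $K$ be the Weyl quantization of $f_\TF$. We must show that $\|P-K\|_\HS^2\le CN\hbar^{2/3}$. Write $r=x'-x$ and $\bar x=(x+x')/2$, and let $\Omega=\{|x|\le r_0+1\}$. The kernel $K(x',x)$ vanishes unless $|\bar x|\le r_0$, and it is bounded by $CN\hbar^2|r|^{-2}$. Outside $\Omega^2$ its squared $L^2$ norm is therefore $O(N\hbar)$. That of $P$ is exponentially small there. It remains to work on $\Omega^2$.

Take $q$ as above, now with $t=0$ and $y_0=\hbar^{2/3}$. By \eqref{pleijel} and \eqref{res}, replacing $P$ by $q(h)$ costs $O(Ny_0)$ in squared $L^2(\Omega^2)$ norm. By Plancherel's theorem in $r$, so does replacing $K$ by the Weyl quantization of $q(p^2+W)$.

The Weyl quantization of $(p^2+W-z)^{-1}$ has the kernel $G_z(x',x)$ given by \eqref{green}, with $\mathsf k^2=z-W(\bar x)$. Applying $h-z$ in the variable $x'$, we find
\[
(h-z)G_z=\delta_x+\Big(W(x')-W(\bar x)-\tfrac12\nabla W(\bar x)\cdot r+\tfrac14|r|^2(\nabla\mathsf k)^2-\tfrac i4\hbar|r|\Delta\mathsf k\Big)G_z .
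\]
For $z\in\Sigma$ let $y=\min(1,\operatorname{dist}(z,[1-M,\infty)))$. Then $y\le|\mathsf k|^2\le C$ and $|\mathsf k|\operatorname{Im}\mathsf k\ge cy$. Also $|\nabla\mathsf k|\le C|\mathsf k|^{-1}$ and $|\Delta\mathsf k|\le C|\mathsf k|^{-3}$. Hence the bracket times $e^{-|r|\operatorname{Im}\mathsf k/2\hbar}$ is $O(\hbar^2/y^2)$, and
\[
\|G_z(\cdot,x)-(h-z)^{-1}\delta_x\|\le C\sqrt N\,\hbar^2y^{-7/2}.
\]
Inserting this in the definition of $q$ gives the error $C\sqrt N\hbar^2y_0^{-5/2}=C\sqrt N\hbar^{1/3}$, as required.

If $a\ge5/2$, take $y_0=\ell=\hbar^{1/2}$, and use the mollified potential $W_\ell$ in the definitions of $K$ and $\mathsf k$. This changes $f_\TF$ by $O(\ell^{1/2})$ in $L^2$. Since $\|W-W_\ell\|_\infty\le C\ell$ and $\|\nabla^2W_\ell\|_\infty\le C/\ell$, the bound $\hbar^2/y^2$ becomes $\ell+\hbar^2/(\ell y^2)$. The same computation gives $\|f_P-f_\TF\|_{L^2}\le C\hbar^{1/4}\le C\eta^{1/2}$.
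\end{proof}

\end{document}
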